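# A short proof that $i^*=-\chi_{\mathrm{orb}}$ for two projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that the free mutual information of any two projections equals minus their orbital free entropy. We differentiate a Poisson-smoothed entropy along the liberation process. The mean value property, applied to a product of three Herglotz functions, shows that the dissipation is, up to a constant, a sum of three nonnegative terms. This is enough to remove the smoothing. No regularity theory for the liberation process is needed.

## 1. Introduction

Let $P,Q$ be projections in a tracial $W^*$-probability space $(\mathcal M,\tau)$. Let $U_t$ be a free unitary Brownian motion, free from $\{P,Q\}$, and put $P_t=U_tPU_t^*$. Voiculescu's free mutual information [V2] of $\mathbb CP+\mathbb C(1-P)$ and $\mathbb CQ+\mathbb C(1-Q)$ is

$$
i^*(P:Q)=\frac12\int_0^\infty\varphi^*(P_t:Q)\,dt ,
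$$

where $\varphi^*$ is the liberation Fisher information, recalled in §2. (For two algebras, the versions $i^*(\cdot\,;\cdot)$ and $i^*(\cdot:\cdot)$ coincide [V2, Remarks 10.2(c)].) Let $\chi_{\mathrm{orb}}$ be the orbital free entropy of [HMU].

**Theorem.** *For every pair of projections, $i^*(P:Q)=-\chi_{\mathrm{orb}}(P,Q)$ in $[0,\infty]$.*

**Previous results.** Hiai and Ueda [HU, §3.2] obtained the identity heuristically, by differentiating the entropy along the process. For $\tau(P)=\tau(Q)=1/2$ it is due to Collins and Kemp [CK] and to Izumi and Ueda [IU]. For general traces, Izumi and Ueda reduced it to a Hardy-space condition [IU, Lemma 4.4].

The main theorem of Hamdi [H1] gives the identity under the following hypothesis. If $\mu_t$ is the distribution of $PU_tQU_t^*P$, then

$$
\mu_t-(1-\min\{\tau(P),\tau(Q)\})\delta_0-\max\{\tau(P)+\tau(Q)-1,0\}\delta_1
$$

is assumed to have an $L^3$-density with respect to $x(1-x)\,dx$, either for $t=0$ or for every $t>0$. Hamdi removed this hypothesis in [H2]. That proof uses Loewner subordination, the explicit integration of the characteristics in [H1], and the boundary behaviour of the subordination maps, in order to verify the Izumi–Ueda condition. It is the only proof of the general case that I know of; see also the recent account in [U, §1].

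**What is new.** The statement above is that of [H2], and it contains the main theorem of [H1]. The proof is new. It rests on the identity in Lemma 2, which gives an approximation of $\varphi^*$ valid for *every* pair of projections (Proposition 3). We therefore never have to show that the process creates a density, or even that it puts the projections in generic position. The proof uses no subordination, Loewner equation, Hardy space or singular integral estimate.

The outside inputs are the basic properties of free Brownian motion [B, BS] and the Hiai–Petz formula for $\chi_{\mathrm{orb}}$ of a fixed pair. All the earlier proofs start from these as well.

The passage to the circle, and the function $H^2-A^2$ below, come from [IU, H1]. Poisson smoothing and the cubic identity for conjugate functions are familiar from the one-variable theory; compare [V1] and [V2, §10].

## 2. Entropy and Fisher information in terms of moments

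Put $R=2P-1$, $S=2Q-1$ and $W=RS$. Let $\nu$ be the distribution of the unitary $W$ on the circle $\{e^{i\theta}\}$. It is symmetric, because $RWR=W^{-1}$. Set

$$
a=|\tau(P)-\tau(Q)|,\qquad b=|\tau(P)+\tau(Q)-1|,\qquad
\kappa=a\delta_{-1}+b\delta_1,\qquad \sigma=\nu-\kappa .
$$

The moments of $\nu$ and $\kappa$ are the real numbers

$$
f_n=f_{-n}=\tau(W^n),\qquad k_n=b+(-1)^na .
$$

The projection onto $\ker(W-1)=\ker(P-Q)$ is $P\wedge Q+P^\perp\wedge Q^\perp$. The traces of these two summands differ by $b$, since $\tau(P\vee Q)+\tau(P\wedge Q)=\tau(P)+\tau(Q)$. Together with the same argument for $(P,Q^\perp)$, this gives

$$
\sigma\{1\}=2\min\{\tau(P\wedge Q),\tau(P^\perp\wedge Q^\perp)\},\qquad
\sigma\{-1\}=2\min\{\tau(P\wedge Q^\perp),\tau(P^\perp\wedge Q)\}.
$$

Thus $\sigma\ge0$, and in particular $0\le k_0\le 1$. The pair is in *generic position* if both minima vanish.

### The entropy

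We use the following formula of Hiai and Petz [HP, Theorem 3.2, Proposition 3.3], in the form recorded for $\chi_{\mathrm{orb}}$ in [IU, §4]. Let $\mu$ be the restriction to $(0,1)$ of the distribution of $QPQ$. In generic position,

$$
\chi_{\mathrm{orb}}(P,Q)=\iint\log|x-y|\,d\mu(x)\,d\mu(y)+\int\big(a\log x+b\log(1-x)\big)\,d\mu(x)+C,
$$

and otherwise $\chi_{\mathrm{orb}}(P,Q)=-\infty$. The finite constant $C$ depends only on the two traces, and $\chi_{\mathrm{orb}}=0$ for a free pair.

As in [IU, Lemma 4.2], we move this formula to the circle. In the $2\times2$ normal form of two projections, the spectral value $x=\cos^2(\theta/2)$ of $QPQ$ corresponds to the spectral values $e^{\pm i\theta}$ of $W$, each with weight $d\mu(x)$. With $y=\cos^2(\phi/2)$ we have

$$
4|x-y|=|e^{i\theta}-e^{i\phi}|\,|e^{i\theta}-e^{-i\phi}|,\qquad 4x=|1+e^{i\theta}|^2,\qquad 4(1-x)=|1-e^{i\theta}|^2 .
$$

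Hence

$$
-\chi_{\mathrm{orb}}(P,Q)=E-E^{\mathrm{free}},\qquad
E:=-\frac12\iint\log|\zeta-\eta|\,d\sigma(\zeta)\,d(\nu+\kappa)(\eta)\ \ge-\frac{\log2}{2}.\tag{1}
$$

Here $E^{\mathrm{free}}<\infty$ is the value of $E$ for a free pair with the same traces. Formula (1) also holds outside generic position, since $\sigma$ then has an atom and $E=\infty$.

For $0<r<1$ define the smoothed energy

$$
E_r:=-\frac12\iint\log|\zeta-r^2\eta|\,d\sigma(\zeta)\,d(\nu+\kappa)(\eta)
=\frac12\sum_{n\ge1}\frac{r^{2n}}n\,(f_n^2-k_n^2).\tag{2}
$$

Since $r^{-2}|\zeta-r^2\eta|^2=(r^{-1}-r)^2+|\zeta-\eta|^2$, monotone convergence gives $E_r\to E$ as $r\uparrow1$.

### The Fisher information and the flow

The liberation derivation is given on formal words in $R,S$ by $\delta R=R\otimes1-1\otimes R$ and $\delta S=0$. For a word $x$, put

$$
\ell(x):=(\tau\otimes\tau)(\delta x)=\sum_{x=yRz}\big[\tau(yR)\tau(z)-\tau(y)\tau(Rz)\big].
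$$

The *liberation gradient* is the element $J\in L^2(W^*(P,Q),\tau)$, unique if it exists, with $\tau(Jx)=\ell(x)$ for all words $x$. By definition, $\varphi^*=\varphi^*(P:Q)$ is $\|J\|_2^2$ if $J$ exists and $\infty$ otherwise.

Let $\mathcal S$ be the closed real span of the functions $\sin n\theta$ in $L^2(\nu)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. For $n\geq1$ set

$$
c_n=\sum_{j=0}^{n-1}\big(f_jf_{n-j}-k_jk_{n-j}\big),\qquad\text{so that } |c_n|\le2n .
$$

Call $\xi\in\mathcal S$ a *score* if $\langle\xi,\sin n\theta\rangle=c_n$ for all $n\ge1$. There is at most one score.

The next lemma repackages known computations (compare [V2, §12] and [H1, §2]). We include the proof.

**Lemma 1.**

(a) *If a score $\xi$ exists, then $\varphi^*=\|\xi\|^2$. Otherwise $\varphi^*=\infty$.*

(b) *For the pair $(P_t,Q)$ we have $\frac{d}{dt}f_n=-n\,c_n$.*

*Proof.* Put $g_j=\tau(RW^j)$. Since $RW^{j+2}=W^{-1}(RW^j)W$, we have $g_j=\tau(R)$ for even $j$ and $g_j=\tau(S)$ for odd $j$. Put $\gamma_n=b^2+(-1)^na^2$. This equals $\tau(R)\tau(S)$ for odd $n$, and $\frac12(\tau(R)^2+\tau(S)^2)$ for even $n$. Also

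$$
k_jk_{n\pm j}=\gamma_n+ab\,(1+(-1)^n)(-1)^j .\tag{3}
$$

Consequently

$$
\sum_{j=0}^{n-1}g_jg_{n-j}=n\gamma_n=\sum_{j=0}^{n-1}k_jk_{n-j}.\tag{4}
$$

(a) Every word reduces to $W^n$ or to the self-adjoint word $RW^n$, with $n\in\mathbb Z$. So all words have real trace, and the formula for $\ell$ gives $\ell(x^*)=-\ell(x)$. Hence $\ell(1)=\ell(RW^n)=0$. For $n\ge1$, (4) gives

$$
-\ell(W^{-n})=\ell(W^n)=\sum_{j=0}^{n-1}(g_jg_{n-j}-f_jf_{n-j})=-c_n .
$$

If $J$ exists, then $h\mapsto-i\tau(Jh(W))$ is a bounded functional on $\mathcal S$ sending $\sin n\theta$ to $c_n$. Its representing vector is a score.

Conversely, let $\xi$ be a score and put $J=i\xi(W)$. Since $\xi$ is odd, $\tau(J)=0$ and $\tau(JW^{\pm n})=\mp c_n$. For $x=RW^n$ we have $x^2=1$ and $xWx=W^{-1}$. So $x$ anticommutes with $J$, and $\tau(Jx)=0$. Thus $J$ is the liberation gradient, and $\|J\|_2=\|\xi\|$.

(b) Write $R=2P_t-1$, suppressing $t$. We have $dU=i\,dX\,U-\frac12U\,dt$, where $X$ is a free additive Brownian motion. The free Itô rule [BS] is $dX\,Y\,dX=\tau(Y)\,dt$ for adapted $Y$. It gives

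$$
dR=i[dX,R]+(g_0-R)\,dt,\qquad dR\,Y\,dR=2\big(\tau(Y)-\tau(RY)R\big)\,dt .
$$

Since $S=RW$, the drift of $W$ is $(g_0R-f_0)W$, and $dW\,W^{j-1}\,dW=2(g_jR-f_j)W\,dt$. The product $W^n$ has $n-j$ pairs of factors at distance $j$, and stochastic integrals have trace zero. Therefore

$$
\frac{df_n}{dt}=n(g_0g_n-f_0f_n)+\sum_{j=1}^{n-1}2(n-j)(g_jg_{n-j}-f_jf_{n-j}).
$$

By the symmetry $j\leftrightarrow n-j$, we may replace $2(n-j)$ by $n$. Now use (4). ∎

## 3. The key identity

In this section the pair $(P,Q)$ is fixed and arbitrary. By (2) and Lemma 1(b), the time derivative of $E_r$ is $-\frac12D_r$, where

$$
D_r:=2\sum_{n\ge1}r^{2n}f_nc_n .
$$

Our task is to compare $D_r$ with $\varphi^*$. The Herglotz transforms of $\nu$, $\kappa$ and $\sigma$ are

$$
H(z)=1+2\sum_{n\ge1}f_nz^n,\qquad A(z)=k_0+2\sum_{n\ge1}k_nz^n,\qquad L=H-A .
$$

At $z=re^{i\theta}$, write their real and imaginary parts as

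$$
H=u+iv,\qquad A=p+iq,\qquad L=s+iw .
$$

The functions $u,p,s$ are Poisson integrals of positive measures, so they are nonnegative. When the radius matters we write $v=v_r$. Note that $v_r=2\sum_{n\geq 1} r^nf_n\sin n\theta$ belongs to $\mathcal S$. Let $dm=d\theta/2\pi$.

**Lemma 2.** *For $0<r<1$,*

$$
N_r:=2D_r+k_0(1-k_0)=\int\big(sv^2+uw^2+ups\big)\,dm .\tag{5}
$$

*Moreover,*

$$
\|v_{r^2}\|^2\le N_r,\tag{6}
$$

$$
\int s^2\,dm\le\int(u^2-p^2)\,dm\le N_r+2 .\tag{7}
$$

*Proof.* Squaring the series gives $H^2-A^2=1-k_0^2+4\sum_{n\ge1}c_nz^n$. Taking imaginary parts, we get $uv-pq=2\sum r^nc_n\sin n\theta$. So, by Parseval's identity,

$$
D_r=\int v\,(uv-pq)\,dm .
$$

Since $u=p+s$ and $v=q+w$, we have both $uv-pq=sv+pw$ and $uv-pq=uw+sq$. Add these two expressions and multiply by $v$:

$$
2v(uv-pq)=sv^2+uw^2+(vpw+uqw+vqs)=sv^2+uw^2+ups-\operatorname{Re}(HAL).
$$

The mean of $HAL$ over the circle $|z|=r$ is its value at $0$, which is $k_0(1-k_0)$. This proves (5).

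For (6), let $\mathcal P_r$ be the Poisson kernel. Then $v_{r^2}=\mathcal P_r*v_r$, and this function vanishes at $\theta=0,\pi$, where $\kappa$ lives. By Jensen's inequality,

$$
\|v_{r^2}\|^2=\int(\mathcal P_r*v_r)^2\,d\sigma\le\int\mathcal P_r*(v_r^2)\,d\sigma=\int sv^2\,dm\le N_r .
$$

For (7), use $(u+p)^2=4up+s^2$ to get

$$
s^2\le u^2-p^2=s(u+p)\le s+\tfrac14s(u+p)^2=s+ups+\tfrac14s^3 .
$$

We have $\int s\,dm=1-k_0\le1$. The mean value property for $L^3$ gives

$$
\int s^3\,dm=(1-k_0)^3+3\int sw^2\,dm\le1+3\int uw^2\,dm .
$$

Now (7) follows from (5). ∎

**Proposition 3.** *For every pair of projections:*

(a) *$0\le N_r\le4\varphi^*+1$, and hence $-1\le D_r\le2\varphi^*+1$;*

(b) *$D_r\to\varphi^*$ as $r\uparrow1$, whether or not $\varphi^*$ is finite;*

(c) *if $\varphi^*<\infty$, then $|E-E_r|\le(2\varphi^*+2)\log(1/r)$.*

*Proof.* (a) By (5), $N_r\geq0$. For the upper bound we may assume that $\varphi^*<\infty$, so that a score $\xi$ exists. By the definition of a score,

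$$
D_r=\langle v_{r^2},\xi\rangle .\tag{8}
$$

Then (6) gives $D_r\le\sqrt{N_r\varphi^*}\le\frac14N_r+\varphi^*$. Hence $N_r\le\frac12N_r+2\varphi^*+\frac14$. As $N_r$ is finite, (a) follows.

(b) If $D_r\to\infty$, then $\varphi^*=\infty$ by (a), and we are done. Otherwise $N_r$ is bounded along some sequence $r_l\uparrow1$. By (7) and Parseval's identity, $\sum_j(f_j-k_j)^2<\infty$. In particular $f_j-k_j\to0$.

Fix $n\geq1$. For $0<\rho<1$,

$$
\langle v_\rho,\sin n\theta\rangle=\sum_{j\ge1}\rho^jf_j\,(f_{j-n}-f_{j+n})
=\sum_{j=1}^{n}\rho^jf_jf_{n-j}-(1-\rho^n)\sum_{j\ge1}\rho^jf_jf_{j+n}.
$$

By (3), $f_jf_{j+n}=\gamma_n+\mathrm{const}\cdot(-1)^j+o(1)$ as $j\to\infty$. So the subtracted term tends to $n\gamma_n$ as $\rho\uparrow1$, and (4) gives

$$
\lim_{\rho\uparrow1}\,\langle v_\rho,\sin n\theta\rangle=c_n .\tag{9}
$$

By (6), the sequence $v_{r_l^2}$ is bounded in $\mathcal S$. It therefore has a weak limit point $\xi$, which is a score by (9). Thus $\varphi^*=\|\xi\|^2<\infty$. By (a) and (6), the whole family $(v_\rho)$ is now bounded, so (9) shows that $v_\rho\to\xi$ weakly. Finally, (8) gives $D_r\to\|\xi\|^2=\varphi^*$.

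(c) By (2) and Parseval's identity,

$$
2r\,\partial_rE_r=2\sum_{n\ge1}r^{2n}(f_n^2-k_n^2)=\int(u^2-p^2)\,dm-(1-k_0^2).
$$

By (7) and (a), this lies in $[-1,\,4\varphi^*+3]$. Divide by $2r$ and integrate from $r$ to $1$. ∎

## 4. Proof of the theorem

Write $E(t)$, $E_r(t)$, $D_r(t)$ and $\varphi^*(t)$ for the quantities attached to $(P_t,Q)$. The measure $\kappa$ does not depend on $t$. Since $|c_n|\le 2n$, Lemma 1(b) allows us to differentiate (2) term by term. For $0\le T<\infty$ we obtain

$$
E_r(0)=E_r(T)+\frac12\int_0^TD_r(t)\,dt .
$$

By Proposition 3, $D_r(t)\to\varphi^*(t)$ for every $t$ as $r\uparrow 1$, and $-1\le D_r(t)\le2\varphi^*(t)+1$. Hence $\int_0^TD_r\,dt\to\int_0^T\varphi^*\,dt$. This follows from dominated convergence if the last integral is finite, and from Fatou's lemma if it is infinite. Therefore

$$
E(0)=E(T)+\frac12\int_0^T\varphi^*(t)\,dt\qquad\text{in }(-\infty,\infty].\tag{10}
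$$

Suppose first that $i^*(P:Q)=\infty$. Since $E(T)\ge-\frac12\log2$, letting $T\to\infty$ in (10) gives $E(0)=\infty$. By (1), $-\chi_{\mathrm{orb}}(P,Q)=\infty$ as well.

Suppose now that $i^*(P:Q)<\infty$. Choose $T_l\to\infty$ with $\varphi^*(T_l)\le1$. By Proposition 3(c),

$$
|E(T_l)-E_r(T_l)|\le4\log(1/r)\qquad\text{for all } l \text{ and } r.\tag{11}
$$

As $t\to\infty$, $U_t$ converges in distribution to a Haar unitary [B]. So $(P_t,Q)$ converges in distribution to a free pair with the same traces. For fixed $r$, the series (2) then gives $E_r(T_l)\to E_r^{\mathrm{free}}$, the value of $E_r$ for that free pair. Letting $l\to\infty$ and then $r\uparrow1$ in (11), we find that $E(T_l)\to E^{\mathrm{free}}$. By (10) and (1),

$$
i^*(P:Q)=E(0)-E^{\mathrm{free}}=-\chi_{\mathrm{orb}}(P,Q).\qquad\blacksquare
$$

**Remark on conventions.** Voiculescu defines $\delta$ for algebraically free subalgebras, whereas we defined it on formal words. This makes no difference, because $\varphi^*<\infty$ in our sense forces algebraic freeness. That is trivial if $P$ or $Q$ is scalar. Otherwise $k_0<1$, and the proof of Proposition 3(b) shows that $\sigma\neq0$ has an $L^2$-density. So $W$ has infinite spectrum. If $F(W)+RG(W)=0$ for Laurent polynomials $F$ and $G$, then taking the commutator with $W$ gives $(W-W^{-1})G(W)=0$. Hence $G=0$, and then $F=0$.
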